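\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\td}{\mathcal{T}}

\title{Constructing Planar Graphs of Treewidth $k$\\ with Insertion Degree Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merker, Schneider, and Ueckerdt characterize the planar graphs of treewidth at most~$k$ as the subgraphs of \emph{planar quasi-$k$-trees}, which are built vertex by vertex without ever creating a face of size more than~$k$. There, a new vertex may receive up to $k$ edges. We show that five edges always suffice, and we determine the optimal number for every~$k$. We also settle their conjecture that every planar quasi-$k$-tree can be built with constant insertion degree. It holds with the predicted constant~$5$ for all biconnected planar quasi-$k$-trees. It fails without biconnectivity, but only because the construction has to start with the outer cycle.
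\end{abstract}

\section{Introduction}

Two kinds of vertex-orderings are commonly used for induction on a planar graph. The first comes from Euler's formula and gives every vertex at most five earlier neighbors. The second comes from a tree decomposition of width~$k$ and ensures that, at any time, each component of the part that is still missing attaches to at most $k$ vertices. For planar $3$-trees, which arise by repeatedly stacking a vertex into a triangular face, a single ordering serves both purposes.

Generalizing planar $3$-trees and a definition of F\"orster for $k=4$, Merker, Schneider, and Ueckerdt~\cite{MSU} introduce \emph{planar quasi-$k$-trees}. Such a graph is grown from its outer cycle by a \emph{$k$-construction sequence}, which inserts one vertex at a time, keeps the graph connected, and keeps all faces of size at most~$k$. Their main theorem states that for $k\ge3$, a planar graph has treewidth at most~$k$ if and only if it is a subgraph of a planar quasi-$k$-tree. This provides an ordering of the second kind that respects the embedding. However, the number of earlier neighbors of a vertex, its \emph{insertion degree}, is only bounded by~$k$. They conjecture that every planar quasi-$k$-tree has a $k$-construction sequence whose insertion degrees are bounded by a universal constant, and they expect this constant to be~$5$~\cite[Section~6]{MSU}. They also mention a possible bound of $O(\sqrt{k})$, without proof.

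\subparagraph{Our Contribution.}
We strengthen the characterization of~\cite{MSU} to insertion degree at most~$5$, find the optimal bound for every~$k$, and settle the conjecture. We are not aware of any earlier proof of a bound that is sublinear in~$k$.

The closest other work concerns single bags of optimal tree decompositions. Hendrey and Wood~\cite{HW} show that for planar graphs these can be chosen to have treewidth at most~$3$. Hendrey, Hickingbotham, Hodor, and Wood~\cite{HHHW} improve this to pathwidth at most~$3$ and list the graphs induced by their bags in triangulations; see also~\cite{GKTZ}. The list contains wheels, and inserting the hub of a wheel after its rim is just what we have to avoid. For this reason we do not fix a decomposition, but change it whenever we remove a vertex.

\subparagraph{Organization of the Paper and Results.}
Definitions are collected in Section~\ref{sec:prelim}. The insertion degree of an ordering is the largest insertion degree of its vertices, and we set
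\[
c_3=3,\qquad c_4=c_5=4,\qquad c_k=5\quad\text{for } k\ge6 .
\]
Section~\ref{sec:main} proves the following three theorems, the first of which is our main result.

\begin{theorem}\label{thm:main}
For every $k\ge3$, a planar graph has treewidth at most~$k$ if and only if it is a subgraph of a planar quasi-$k$-tree that has a $k$-construction sequence of insertion degree at most~$c_k$. The bound $c_k$ is best possible for every~$k$.
\end{theorem}

For graphs with at least three vertices, the supergraph is a triangulation on the same vertex-set. Reading the sequence backwards shows that every planar graph has an elimination ordering of optimal width that also witnesses $5$-degeneracy. We derive Theorem~\ref{thm:main} from the biconnected case of the conjecture.

\begin{theorem}\label{thm:biconnected}
For every $k\ge3$, every biconnected planar quasi-$k$-tree has a $k$-construction sequence of insertion degree at most~$c_k$.
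\end{theorem}

For arbitrary planar quasi-$k$-trees there is an exact criterion, even if the embedding and the outer face are prescribed.

\begin{theorem}\label{thm:criterion}
Let $k\ge3$ and $d\ge5$, and let $G$ be a planar quasi-$k$-tree with a canonical embedding and outer cycle~$S$. This embedding has a $k$-construction sequence of insertion degree at most~$d$ if and only if some vertex-ordering of~$G$ that starts with $V(S)$ has insertion degree at most~$d$.
\end{theorem}

In Section~\ref{sec:strong} we treat \emph{strong} sequences, which keep the graph biconnected.

\begin{theorem}\label{thm:strong}
Every strong planar quasi-$k$-tree has a strong $k$-construction sequence of insertion degree at most~$5$.
\end{theorem}

The main tool of Section~\ref{sec:main} is that a vertex of small degree can be inserted last. This is proved in Section~\ref{sec:removable}. In Section~\ref{sec:negative} we show that the hypotheses of Theorems~\ref{thm:biconnected} and~\ref{thm:criterion} are needed.

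\begin{theorem}\label{thm:negative}\leavevmode
\begin{enumerate}[(a)]
\item For every $k\ge4$, there is a planar quasi-$k$-tree all of whose $k$-construction sequences have insertion degree~$k$.
\item For every $k\ge6$, Theorem~\ref{thm:criterion} fails for $d=4$, even for triangulations.
\end{enumerate}
\end{theorem}

By~(a), the conjecture is false as literally stated. It becomes true for all planar quasi-$k$-trees if the sequence need not start with the outer cycle (Corollary~\ref{cor:free}). We close with open questions in Section~\ref{sec:open}.

\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $k\ge3$ throughout. For a face $f$ of a plane graph, $V(f)$ is the set of incident vertices and $|V(f)|$ is the \emph{size} of~$f$. A vertex is \emph{inner} if it is not incident to the outer face. Subgraphs inherit the embedding. For a cycle $C$ in a plane graph~$G$, \emph{inside $C$} means in the bounded open region of~$C$, and $G_C$ consists of $C$ and all vertices and edges inside~$C$. Recall that a plane graph is biconnected if and only if each face is bounded by a cycle. In particular, if $G$ is biconnected, then so is~$G_C$.

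\begin{definition}[\cite{MSU}]
A \emph{$k$-construction sequence} of a plane graph $G$ is a vertex-ordering $\sigma=(v_1,\dots,v_n)$ for which the graphs $G^\sigma_i=G[\{v_1,\dots,v_i\}]$ satisfy the following.
\begin{enumerate}[(C1)]
\item For some $\ell\le k$, the graph $G^\sigma_\ell$ is a cycle that bounds the outer face of~$G$.
\item All faces of all $G^\sigma_i$ have size at most~$k$.
\item All $G^\sigma_i$ are connected.
\end{enumerate}
It is \emph{strong} if $G^\sigma_i$ is biconnected for all $i\ge3$. A graph is a \emph{(strong) planar quasi-$k$-tree} if one of its planar embeddings has a (strong) $k$-construction sequence. An embedding with a $k$-construction sequence is \emph{canonical}.
\end{definition}

\subparagraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that each edge of $G$ lies in a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $G$ is the least possible width. Every clique lies in a bag. To \emph{restrict} a decomposition to a vertex-set means to intersect each bag with this set. We use one external result on treewidth.

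\begin{lemma}[Biedl and Ruiz Vel\'azquez~\cite{BR}]\label{le:triangulate}
Every planar graph with at least three vertices and treewidth at most~$k$, where $k\ge3$, is a spanning subgraph of a planar triangulation of treewidth at most~$k$.
\end{lemma}

\section{Construction Sequences of Small Insertion Degree}\label{sec:main}

In this section, we prove Theorems~\ref{thm:main}, \ref{thm:biconnected}, and~\ref{thm:criterion}. We build the sequences backwards by deleting one vertex at a time, and we maintain the following property.

\begin{definition}
A \emph{facial decomposition} of a plane graph $G$ is a tree decomposition of width at most~$k$ in which $V(f)$ is contained in a bag for every face~$f$. We call $G$ \emph{$k$-tame} if it is connected, all its faces have size at most~$k$, and it has a facial decomposition.
\end{definition}

This does not depend on which face is the outer one. Every plane triangulation of treewidth at most~$k$ is $k$-tame, as its faces are cliques. So is every plane graph with a $k$-construction sequence. Indeed, as in~\cite[Lemma~2.2]{MSU}, take one bag for the outer cycle, and whenever a vertex $v$ is inserted into a face~$f$, attach the bag $V(f)\cup\{v\}$ to a bag containing~$V(f)$.

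A set of vertices is \emph{feasible} in $G$ if it is contained in a bag of some facial decomposition of~$G$. For a vertex~$x$, let $F[x]$ be the union of the sets $V(f)$ over all faces $f$ incident to~$x$. We call $x$ \emph{removable} if it is an inner vertex, it is not a cut-vertex, and $F[x]$ is feasible.

\begin{observation}\label{obs:remove}
If $G$ is $k$-tame and $x$ is removable, then $\deg(x)\le k$ and $G-x$ is $k$-tame.
\end{observation}

\begin{proof}
The only new face of $G-x$ has vertex-set $F[x]-\{x\}$. This set has size at most~$k$ and contains all neighbors of~$x$. Deleting $x$ from a facial decomposition that has $F[x]$ in a bag gives a facial decomposition of the connected graph $G-x$.
\end{proof}

The next theorem is the heart of the paper. We first show how to apply it and defer its proof to Section~\ref{sec:removable}.

\begin{theorem}\label{thm:removable}
Let $G$ be a $k$-tame plane graph whose outer face is bounded by a cycle.
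\begin{enumerate}[(a)]
\item If $d\ge5$ and $G$ has an inner vertex of degree at most~$d$, then $G$ has a removable vertex of degree at most~$d$.
\item If $k=5$ and $G$ has at least two inner vertices or an inner vertex of degree at most~$4$, then $G$ has a removable vertex of degree at most~$4$.
\item If $G$ is not biconnected, then $G$ has a removable vertex of degree at most~$c_k$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{le:sequence}
Let $G$ be a $k$-tame plane graph whose outer face is bounded by an induced cycle~$S$, and let $d\ge5$. Suppose that every non-empty set $Z$ of inner vertices contains a vertex of degree at most~$d$ in $G[V(S)\cup Z]$. Then $G$ has a $k$-construction sequence of insertion degree at most $\min\{d,k\}$.
\end{lemma}

\begin{proof}
If there is no inner vertex, then $G=S$ and we order the vertices along~$S$. Otherwise, Theorem~\ref{thm:removable}(a) gives a removable vertex $x$ of degree at most~$d$. By Observation~\ref{obs:remove}, we have $\deg(x)\le k$ and may apply induction to $G-x$. Append $x$ to the resulting sequence.
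\end{proof}

Lemma~\ref{le:sequence} proves Theorem~\ref{thm:criterion}: given an ordering of insertion degree at most~$d$ that starts with $V(S)$, the last vertex of $Z$ has degree at most~$d$ in $G[V(S)\cup Z]$, and the converse direction is immediate from~(C1). Choosing $d$ large, we also obtain a description of all canonical embeddings.

\begin{corollary}\label{cor:tame}
A plane graph has a $k$-construction sequence if and only if it is $k$-tame and its outer face is bounded by an induced cycle.
\end{corollary}

For Theorem~\ref{thm:biconnected} we have to select a good outer face. The next two lemmas do this.

\begin{lemma}\label{le:face}
Every biconnected plane graph $G$ has an inner face that is bounded by an induced cycle with at most five vertices of degree at least~$3$.
\end{lemma}

\begin{proof}
Let $u,v$ be two vertices on the outer face, and let $W$ consist of $u$, $v$, and all vertices of degree at least~$3$. We show by induction on $|V(G)|$ that some inner face is bounded by an induced cycle with at most five vertices in~$W$.

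Suppose first that the boundary $C$ of an inner face $f$ has a chord~$xy$. Then $C+xy$ has a bounded face other than~$f$. Let $D$ be its boundary. A vertex of $G_D-\{x,y\}$ is incident in $G$ only to $f$ and to faces inside~$D$. Thus, it is different from $u$ and~$v$, and all its edges belong to~$G_D$. In particular, $G_D$ is an induced subgraph. It misses a vertex of~$C$, so induction applied to $G_D$ and $x,y$ yields the desired face.

Now suppose that all inner faces are bounded by induced cycles. Let $\varphi$ be the number of faces and $s=\sum_f|V(f)\cap W|=\sum_{w\in W}\deg(w)\ge3|W|-2$. All vertices outside $W$ have degree~$2$, so Euler's formula gives $\varphi=2+s/2-|W|$. Hence $6\varphi\ge s+8$, that is, $s<6(\varphi-1)$. So one of the $\varphi-1$ inner faces has at most five vertices in~$W$.
\end{proof}

\begin{lemma}\label{le:degenerate}
Let $G$ be a plane graph whose outer face is bounded by a cycle $S$ with at most five vertices of degree at least~$3$. Then every non-empty set $Z$ of inner vertices contains a vertex of degree at most~$5$ in $G[V(S)\cup Z]$.
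\end{lemma}

\begin{proof}
After suppressing vertices of degree~$2$ on~$S$, we may assume that $S$ has length $\ell\le5$. By Euler's formula, $G[V(S)\cup Z]$ has at most $3|Z|+\ell-3\le3|Z|+2$ edges inside~$S$. At most $3|Z|-3$ of them have both ends in~$Z$. So the degrees of the vertices in $Z$ sum to at most $6|Z|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biconnected}]
Fix a canonical embedding of the given graph~$G$, so that $G$ is $k$-tame. If $k\ne5$, we make the face from Lemma~\ref{le:face} the outer face. Then Lemmas~\ref{le:degenerate} and~\ref{le:sequence} give insertion degree at most $\min\{5,k\}=c_k$.

Let $k=5$. We claim that some face is bounded by an induced cycle $S$ on which no vertex has five neighbors. As faces have size at most~$5$, such a vertex would form five triangles with the edges of~$S$. So if $G$ has no triangle, Lemma~\ref{le:face} proves the claim. Otherwise, let $T$ be a triangle with inclusion-minimal interior. Then $G_T$ is an induced subgraph whose only triangle is~$T$, and we apply Lemma~\ref{le:face} to $G_T$ to obtain~$S$. A vertex with five neighbors on $S$ would have a neighbor inside~$T$ and thus belong to~$G_T$, which is impossible. This proves the claim.

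Make $S$ the outer cycle. We argue as in Lemma~\ref{le:sequence}, but with Theorem~\ref{thm:removable}(b). It applies as long as an inner vertex is left, because a single remaining inner vertex has degree at most~$4$ by the choice of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Planar quasi-$k$-trees are $k$-tame in their canonical embeddings, so their subgraphs have treewidth at most~$k$. Conversely, by Lemma~\ref{le:triangulate}, a planar graph of treewidth at most~$k$ is a subgraph of a triangulation of treewidth at most~$k$. This triangulation is a planar quasi-$k$-tree by Corollary~\ref{cor:tame}, and Theorem~\ref{thm:biconnected} applies.

If a graph has minimum degree~$\delta$, then every ordering of every supergraph has insertion degree at least~$\delta$. The tetrahedron, the octahedron, and the icosahedron have minimum degree $3$, $4$, and~$5$, and treewidth at most $3$, $4$, and~$6$, respectively (for the last bound, see Section~\ref{sec:negative}). So $c_k$ is best possible.
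\end{proof}

\begin{corollary}\label{cor:free}
Every planar quasi-$k$-tree has a planar embedding and a vertex-ordering of insertion degree at most~$c_k$ that satisfy (C2) and~(C3).
\end{corollary}

\begin{proof}
Starting from a canonical embedding, delete vertices by Theorem~\ref{thm:removable}(c) until the graph is biconnected. Order the remaining graph as in the proof of Theorem~\ref{thm:biconnected}, which changes only the choice of the outer face. Then append the deleted vertices in reverse order.
\end{proof}

\section{Strong Planar Quasi-$k$-Trees}\label{sec:strong}

In this section, we prove Theorem~\ref{thm:strong}. The proof introduces two ideas that we need again in Section~\ref{sec:removable}: it does no harm to insert a vertex that has three neighbors on a cycle, and large degrees force such a vertex to exist. The following lemma makes the second idea precise.

\begin{lemma}\label{le:count}
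Let $X,Y,Z$ be disjoint non-empty vertex-sets in a planar graph $G$ such that $G[X]$ and $G[Y]$ are connected and joined by an edge. Suppose that each vertex of $Z$ has at least six neighbors in $X\cup Y\cup Z$. Then some vertex of $Z$ has three neighbors in~$X$ or three neighbors in~$Y$.
\end{lemma}

\begin{proof}
In $G[X\cup Y\cup Z]$, contract each of $X$ and $Y$ to a vertex. The resulting simple planar graph has $|Z|+2$ vertices and hence at most $3|Z|$ edges, at most $3|Z|-1$ of which have an end in~$Z$. If the conclusion fails, then each of these edges accounts for at most~$2$ in the degree sum of $Z$ in $G[X\cup Y\cup Z]$. This sum is then at most $6|Z|-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix an embedding of the graph $G$ that has a strong $k$-construction sequence. Its outer cycle is a triangle. We prove the statement for this embedding by induction, and may assume $|V(G)|>3$. By Lemma~\ref{le:degenerate}, some inner vertex has degree at most~$5$. Choose a strong sequence in which the last such vertex $x$ comes as late as possible. Let $X$ and $Z$ be the sets of vertices before and after~$x$. If $Z=\emptyset$, we apply induction to $G-x$ and append~$x$.

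Otherwise, Lemma~\ref{le:count} with $Y=\{x\}$ gives a vertex $v\in Z$ with three neighbors in~$X$. Move $v$ directly in front of~$x$. Each new prefix has the form $A\cup\{v\}$ for an old prefix $A\supseteq X$ with $v\notin A$, and so it induces a biconnected graph. The face of $G[A]$ containing $v$ is bounded by a cycle of length at most~$k$. Each face into which $v$ splits it misses one of the three neighbors of~$v$, and thus has size at most~$k$. We obtain a strong $k$-construction sequence in which $x$ comes later, a contradiction.
\end{proof}

\section{Removable Vertices of Small Degree}\label{sec:removable}

This section proves Theorem~\ref{thm:removable}. The argument of Section~\ref{sec:strong} does not suffice, because a vertex with three neighbors can enlarge a face that is not bounded by a cycle. Such faces cannot be avoided, even when constructing triangulations of treewidth~$5$~\cite[Theorem~1.5]{MSU}. Instead, we find a path across the outer cycle that fits into one bag together with this cycle. We then push the path sideways until a vertex of small degree lies off it, and continue on the side containing that vertex.

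\subsection{Feasible Cycles and Ears}

Throughout this subsection, $G$ is a biconnected $k$-tame plane graph with outer cycle~$S$. A cycle is \emph{feasible} if its vertex-set is. We begin with a plane version of a standard fact on full components of separators.

\begin{lemma}\label{le:extend}
Let $U\neq\emptyset$ be feasible and let $f$ be a face of~$G[U]$. Then $f$ has size at most~$k$. If $f$ contains a vertex of~$G$, then it contains a vertex $z$ such that $V(f)\cup\{z\}$ is feasible.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of $G$ in~$f$. As $G[U]$ is induced, every edge of $G$ drawn in $f$ has an end in~$Z$. So if $Z=\emptyset$, then $f$ is a face of~$G$ and we are done. Otherwise, every face of $G$ contained in $f$ is incident to a vertex of~$Z$, since else its boundary would lie in $G[U]$ and it would equal~$f$. For $z\in Z$, consider the union of $z$ with the open edges and the faces incident to~$z$. These open sets cover the connected set~$f$. Hence, any two vertices of $Z$ are linked by a sequence in $Z$ in which consecutive vertices share a face of~$G$. Moreover, each vertex of $V(f)$ shares a face of $G$ with a vertex of~$Z$.

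Take a facial decomposition with a bag $B_0\supseteq U$. By the above, the bags meeting $Z$ form a subtree $\td_Z$, and each vertex of $V(f)$ lies in $B_0$ and in some bag of~$\td_Z$. Thus, the bag of $\td_Z$ closest to $B_0$ contains $V(f)$ and a vertex $z\in Z$. In particular, $|V(f)|\le k$.
\end{proof}

\begin{lemma}\label{le:glue}\leavevmode
\begin{enumerate}[(a)]
\item Let $K$ be a biconnected graph with $S\subseteq K\subseteq G$ whose inner faces are bounded by $C_1,\dots,C_r$. Given facial decompositions of $K$ and of $G_{C_1},\dots,G_{C_r}$, there is a facial decomposition of $G$ that contains all their bags.
\item Let $C$ be a feasible cycle. Then $G_C$ has a facial decomposition, and every set that is feasible in $G_C$ is feasible in~$G$. In particular, removable vertices of $G_C$ are removable in~$G$. If no chord of $C$ is drawn inside~$C$, then $G_C$ is $k$-tame.
\end{enumerate}
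\end{lemma}

\begin{proof}
(a) For each $i$, the decompositions of $K$ and $G_{C_i}$ both have a bag containing $V(C_i)$. Join these two bags. This gives a tree decomposition of~$G$, as the vertices inside $C_i$ occur only in~$G_{C_i}$. It is facial, as each face of $G$ is the outer face of $K$ or an inner face of some~$G_{C_i}$.

(b) Let $K$ arise from $G$ by deleting everything inside~$C$. A facial decomposition of $G$ with $V(C)$ in a bag restricts to facial decompositions of $G_C$ and of~$K$. By~(a), the latter can be combined with any facial decomposition of~$G_C$, using a single bag for each other inner face of~$K$. For an inner vertex $x$ of~$G_C$, the set $F[x]$ is the same in $G_C$ and in~$G$. Finally, if $C$ has no chord inside, then it bounds a face of $G[V(C)]$ and has length at most~$k$ by Lemma~\ref{le:extend}.
\end{proof}

The next proof contracts an edge in order to move a separator, as is done for the safe separators of Bodlaender and Koster~\cite{BK}.

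\begin{lemma}\label{le:three}
Let $C$ be a feasible cycle of length at most~$k$, and let $v$ be a vertex inside $C$ with three neighbors on~$C$. Then $V(C)\cup\{v\}$ is feasible.
\end{lemma}

\begin{proof}
Let $K$ consist of $C$ and three edges from $v$ to~$C$. The single bag $V(K)$ is a facial decomposition of~$K$. Let $D$ bound an inner face of~$K$, and let $a$ be the neighbor of $v$ in $K$ that is not on~$D$. Then $a\notin V(G_D)$. Take a facial decomposition of $G$ with $V(C)$ in a bag, replace $a$ by $v$ in all bags, and restrict to $V(G_D)$. Since $av$ is an edge, the bags containing $v$ still form a subtree. Each inner face of $G_D$ still lies in a bag, and so does $V(D)\subseteq(V(C)-\{a\})\cup\{v\}$. Thus, $G_D$ has a facial decomposition for all three choices of~$D$. By Lemma~\ref{le:glue}(a) applied to the $k$-tame graph~$G_C$, the set $V(K)$ is feasible in~$G_C$, and by Lemma~\ref{le:glue}(b) it is feasible in~$G$.
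\end{proof}

An \emph{ear} is a path $P$ that has two distinct ends on~$S$ and otherwise lies inside~$S$. Its \emph{sides} are the two cycles of $S\cup P$ other than~$S$. We call the ear \emph{feasible} if $V(S)\cup V(P)$ is feasible.

\begin{lemma}\label{le:ear}
Suppose that $S$ has no chord and $G\ne S$. Then there is a feasible ear. If a shortest feasible ear $P$ has at least two internal vertices, then $S\cup P$ is an induced subgraph and both sides of $P$ have length at most~$k$.
\end{lemma}

\begin{proof}
Fix an edge $e$ of~$S$. For a feasible set $U\supseteq V(S)$, let $f_U$ be the inner face of $G[U]$ incident to~$e$. Choose $U$ such that $f_U$ contains as few vertices of $G$ as possible. As $e$ is incident to two different faces, the boundary of $f_U$ contains a cycle through~$e$. If this cycle is not~$S$, then it contains an ear, and this ear is feasible. So suppose that it is~$S$. Then $f_U$ is not a face of~$G$, because $G$ is biconnected and $G\neq S$. Hence, $f_U$ contains a vertex, and Lemma~\ref{le:extend} gives a feasible set $U'=V(f_U)\cup\{z\}\supseteq V(S)$ with $z$ in~$f_U$. Now $f_{U'}\subseteq f_U-\{z\}$, contradicting the choice of~$U$.

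Let $P=(s,p_1,\dots,p_m,t)$ be a shortest feasible ear with $m\ge2$. An edge $p_ip_j$ not in $P$ would give a shorter feasible ear. For an edge $p_iw$ not in $P$ with $w\in V(S)$, one of $(s,p_1,\dots,p_i,w)$ and $(w,p_i,\dots,p_m,t)$ would be a shorter feasible ear. So $S\cup P$ is induced, and Lemma~\ref{le:extend} bounds the lengths of the sides.
\end{proof}

\subsection{Biconnected Graphs}

\begin{lemma}\label{le:five}
Theorem~\ref{thm:removable}(a) holds for biconnected graphs.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few edges as possible, and let $S$ be its outer cycle. Call an inner vertex \emph{light} if it has degree at most~$d$, and \emph{heavy} otherwise. So there is a light vertex, and heavy vertices have degree at least~$6$. We have $|V(G)|\ge k+2$, since otherwise $V(G)$ is feasible and all inner vertices are removable.

\begin{claim}\label{cl:light}
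Every feasible ear contains all light vertices.
\end{claim}

Otherwise, some feasible cycle $C\ne S$, namely a side of the ear, has a light vertex inside. Choose such a cycle $C$ with inclusion-minimal interior. It has no chord inside, as a chord would split it into two feasible cycles. By Lemma~\ref{le:glue}(b), the graph $G_C$ is $k$-tame. It has fewer edges than~$G$, so it has a removable vertex of degree at most~$d$. This vertex is light and removable in~$G$, a contradiction. This proves the claim.

It follows that $S$ has no chord. It also follows that no heavy vertex $v$ has three neighbors on~$S$, since by Lemma~\ref{le:three} there would be a feasible ear whose only internal vertex is~$v$. By Lemma~\ref{le:ear}, feasible ears exist. The next claim lets us push them sideways.

\begin{claim}\label{cl:push}
Let $P=(s,p_1,\dots,p_m,t)$ be a shortest feasible ear, and let $C$ be a side of $P$ with a vertex inside. Then there are a vertex $v$ inside $C$ and indices $1\le h<j\le m$ with $j\ge h+2$ such that $P'=(s,p_1,\dots,p_h,v,p_j,\dots,p_m,t)$ is a shortest feasible ear.
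\end{claim}

By Claim~\ref{cl:light}, all vertices inside $C$ are heavy. Apply Lemma~\ref{le:count} to the set $Z$ of these vertices, $X=V(S)$, and $Y=\{p_1,\dots,p_m\}$. As no heavy vertex has three neighbors on~$S$, some $v\in Z$ has neighbors $p_h,p_i,p_j$ with $h<i<j$. The resulting ear $P'$ is not longer than~$P$, so it remains to show that it is feasible.

Let $\bar C$ be the other side of~$P$. Since $m\ge3$, both $C$ and $\bar C$ have length at most~$k$ by Lemma~\ref{le:ear}. The graph $K=S\cup P\cup P'$ has three inner faces. They are bounded by~$\bar C$, by the cycle $D=(v,p_h,\dots,p_j)$, and by a side $C'$ of~$P'$. The cycle $\bar C$ is feasible because $P$ is. The cycles $D$ and $C'$ are feasible by Lemma~\ref{le:three}, as their vertices lie in $V(C)\cup\{v\}$. So $G_{\bar C}$, $G_D$, and $G_{C'}$ have facial decompositions. Now consider the two bags
\[
V(S)\cup V(P')\qquad\text{and}\qquad V(\bar C)\cup\{v\}.
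\]
Both have size at most $k+1$. The first contains $S$ and~$C'$, and the second contains $\bar C$ and~$D$. Hence, they form a facial decomposition of~$K$, and $P'$ is feasible by Lemma~\ref{le:glue}(a). This proves the claim.

Choose a shortest feasible ear $P$ and a side $C_1$ of $P$ such that the number of vertices inside $C_1$ is minimum. This number is zero, as otherwise Claim~\ref{cl:push} gives a shortest feasible ear with a side containing fewer vertices. Since $|V(G)|\ge k+2$, the other side $C_2$ has a vertex inside. Apply Claim~\ref{cl:push} to $C_2$ to obtain $v$, $h$, $j$, and~$P'$. In particular $m\ge3$, so $S\cup P$ is induced and $C_1$ bounds a face of~$G$.

Let $Z$ consist of $p_{h+1},\dots,p_{j-1}$ and all vertices inside the cycle $D=(v,p_h,\dots,p_j)$. This set is non-empty and disjoint from~$P'$, so all its vertices are heavy by Claim~\ref{cl:light}. Each of $p_{h+1},\dots,p_{j-1}$ has the face bounded by $C_1$ on one side of $P$ and the interior of $D$ on the other. Thus, all neighbors of vertices in $Z$ lie in $Z\cup\{p_h,v,p_j\}$. This contradicts Lemma~\ref{le:count} with $X=\{p_h,v\}$ and $Y=\{p_j\}$.
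\end{proof}

\begin{lemma}\label{le:four}
Theorem~\ref{thm:removable}(b) holds for biconnected graphs.
\end{lemma}

\begin{proof}
Here $k=5$, so feasible sets have size at most~$6$. Call a cycle \emph{rich} if it has at least two vertices or a vertex of degree at most~$4$ inside. Note that a cycle of length at most~$4$ with a vertex inside is rich. Let $G$ be a counterexample with as few edges as possible. Its outer cycle $S$ is feasible and rich.

Let $C$ be a feasible rich cycle with inclusion-minimal interior. A chord inside $C$ would split it into two feasible cycles that are not rich and have total length at most~$8$. The shorter one would have no vertex inside, which makes the other one rich. So there is no such chord, and Lemma~\ref{le:glue}(b) and the minimality of $G$ give $C=S$. That is, $S$ has no chord and is the only feasible rich cycle.

Suppose that $|V(G)|\le6$. Then all inner vertices are removable, so they all have degree~$5$ and are adjacent to all of~$S$. As $S$ is rich, there are two of them, which is impossible inside~$S$. Hence $|V(G)|\ge7$.

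Let $P$ be a shortest feasible ear, with $m$ internal vertices. Then $|V(S)|+m\le6$. If $m=3$, then $S$ is a triangle and one side of $P$ has length~$6$, contradicting Lemma~\ref{le:ear}. So $m\le2$. Some side of $P$ has a vertex $v$ inside. This side is not rich, so $v$ has at least five neighbors on it, and thus at least $5-m\ge3$ neighbors on~$S$. By Lemma~\ref{le:three}, the set $V(S)\cup\{v\}$ is feasible. Therefore $m=1$, and $v$ has at least four neighbors on~$S$. As $|V(S)|\le5$, all inner faces of $G[V(S)\cup\{v\}]$ are bounded by feasible cycles of length at most~$4$. One of these has the internal vertex of $P$ inside and is rich, a contradiction.
\end{proof}

\subsection{Graphs with Cut-Vertices}

For graphs that are not biconnected, part~(c) of Theorem~\ref{thm:removable} implies parts (a) and~(b). So the following completes the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:removable}(c)]
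Among the leaf blocks of $G$ that do not contain the outer cycle, choose a block $B$ whose inner faces contain as few vertices of $G$ as possible. Let $r$ be the cut-vertex of $G$ in~$B$. If an inner face of $B$ contained a vertex, it would contain a whole component of $G-r$. Together with~$r$, this component would contain a leaf block that is a better choice than~$B$. So all inner faces of $B$ are faces of~$G$.

If $B$ is a single edge~$rx$, then $x$ has degree~$1$ and is incident to only one face, so it is removable. Otherwise, $B$ is biconnected, and its outer cycle $C$ contains~$r$. As $r$ is the only vertex of $B$ with further edges, a single face $f$ of $G$ runs along the outside of all edges of~$C$. We have $V(f)=V(C)\cup W$ for a non-empty set $W$ disjoint from~$V(B)$.

Let $rr'$ be an edge of~$C$. We obtain a biconnected plane graph $B^*$ from $B$ by drawing a new path from $r$ to $r'$ whose internal vertices are those of~$W$, such that this path and $rr'$ bound the outer face. Apart from the inner faces of~$B$, the graph $B^*$ has two faces, with vertex-sets $V(f)$ and $W\cup\{r,r'\}\subseteq V(f)$. So a facial decomposition of $G$ restricts to one of~$B^*$, and $B^*$ is $k$-tame.

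The inner vertices of $B^*$ are those of $B-\{r,r'\}$. One of them has degree at most~$5$ by Lemma~\ref{le:count} with $X=\{r\}$ and $Y=\{r'\}$, and if there is only one, it has degree~$2$. By Lemma~\ref{le:five} with $d=5$, Lemma~\ref{le:four}, and Observation~\ref{obs:remove}, the graph $B^*$ has a removable vertex $x$ of degree at most~$c_k$. In~$G$, the vertex $x$ is inner and not a cut-vertex, and it has the same degree and the same set $F[x]$ as in~$B^*$.

Finally, take a facial decomposition of $B^*$ with $F[x]$ in a bag, and a facial decomposition of $G$ from which the vertices inside $C$ are deleted. The vertices occurring in both are exactly those of $V(f)$, and each has a bag containing~$V(f)$. Joining these two bags gives a facial decomposition of~$G$. So $x$ is removable in~$G$.
\end{proof}

\section{Planar Quasi-$k$-Trees Requiring Larger Insertion Degree}\label{sec:negative}

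In this section, we prove Theorem~\ref{thm:negative}. The first construction uses pendant vertices to force a bad outer cycle.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(a)]
Take a wheel whose rim has length~$k$, and attach $k(k-3)$ leaves to its hub. Draw $k-3$ leaves in each of the $k$ triangular faces. Inserting first the rim, then the hub, and then the leaves is a $k$-construction sequence.

Now consider any canonical embedding. The wheel is $3$-connected, so its faces are bounded by the rim and the $k$ triangles. Each leaf lies in a triangular face of the wheel, and by~(C2) each such face contains at most $k-3$ leaves. So each contains exactly $k-3\ge1$ leaves, and the rim is the only cycle that bounds a face. By~(C1), the rim is inserted first, and the hub has insertion degree~$k$.
\end{proof}

The second construction is a long tube. For $m\ge2$, the triangulation $T_m$ consists of two vertices $y,y'$ and $5$-cycles $L_1,\dots,L_m$. The vertex $y$ is adjacent to all of~$L_1$, and $y'$ is adjacent to all of~$L_m$. For consecutive cycles $L_j=(a_1,\dots,a_5)$ and $L_{j+1}=(b_1,\dots,b_5)$, each $a_i$ is adjacent to $b_i$ and~$b_{i+1}$, with indices modulo~$5$. So $T_m$ has minimum degree~$5$, and $T_2$ is the icosahedron. There is a path decomposition of width~$6$ that starts with $V(L_1)\cup\{y\}$, passes from $L_j$ to $L_{j+1}$ through the bags $\{a_i,\dots,a_5,b_1,\dots,b_{i+1}\}$ for $i=1,\dots,4$, and ends with $V(L_m)\cup\{y'\}$.

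\begin{proof}[Proof of Theorem~\ref{thm:negative}(b)]
Let $m=k+1$, and write $L_1=(a_1,\dots,a_5)$ and $L_2=(b_1,\dots,b_5)$. Obtain the triangulation $G$ from $T_m$ by subdividing $ya_2$ with a vertex~$x$ and joining $x$ to $a_1$ and~$a_3$. Let $S=(y,a_4,a_5)$ be the outer cycle. Adding $x$ to the first bag shows that $G$ has treewidth at most~$6\le k$, so the embedding is canonical by Corollary~\ref{cor:tame}. Delete the inner vertices in the order
\[
x,\ a_2,\ a_1,\ a_3,\ b_2,\ b_3,\ b_4,\ b_1,\ b_5,\ V(L_3),\ \dots,\ V(L_m),\ y'.
\]
Each has degree at most~$4$ when it is deleted. Reversing this order gives an ordering of insertion degree at most~$4$ that starts with~$V(S)$.

Suppose that the embedding has a $k$-construction sequence of insertion degree at most~$4$, and let $A$ be the prefix ending with~$y'$. As $y'$ has degree~$5$, it has a neighbor in some component $Z$ of $G-A$. The last vertex of $Z$ in the sequence comes after all its neighbors, so it is~$x$, the only vertex of degree at most~$4$. Thus, $Z$ contains $x$ and a vertex of~$L_m$, and it meets all of $L_1,\dots,L_m$. So does~$A$, because $G[A]$ is connected and contains $y$ and~$y'$. Hence, each $L_j$ contains a vertex of $A$ with a neighbor in~$Z$. These $k+1$ vertices are incident to the face of $G[A]$ that contains~$Z$, contradicting~(C2).
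\end{proof}

\section{Open Questions}\label{sec:open}

By Theorem~\ref{thm:criterion}, for $d\ge5$ one can decide whether a canonical embedding admits insertion degree~$d$ by greedily deleting inner vertices of degree at most~$d$. By Theorem~\ref{thm:negative}(b), this test fails for $d=4$.

\begin{question}
For $k\ge6$, which triangulations have a $k$-construction sequence of insertion degree at most~$4$?
\end{question}

From a suitable tree decomposition of an $n$-vertex triangulation, a $k$-construction sequence can be computed in time $O(kn)$~\cite[Section~6]{MSU}. Our proof, in contrast, may rebuild the decomposition many times for each deleted vertex.

\begin{question}
Given a triangulation and a tree decomposition of width~$k$, can a $k$-construction sequence of insertion degree at most~$5$ be computed in time $k^{O(1)}n$?
\end{question}

Finally, the consequence of Theorem~\ref{thm:main} for elimination orderings does not refer to an embedding, so it makes sense beyond planar graphs.

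\begin{question}
Is there a function $c$ such that every graph of Euler genus~$g$ has an elimination ordering of optimal width in which each vertex has at most $c(g)$ later neighbors in the original graph?
\end{question}

\end{document}
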